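\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\sn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Gaussian estimates or no bounded solutions]{Gaussian estimates or no bounded solutions: an alternative for parabolic systems with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

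\begin{abstract}
Kim obtained Gaussian upper bounds for planar parabolic systems with time-independent coefficients, and Mooney showed that a solution may blow up when the coefficients depend on time. We prove that, for given ellipticity constants, an interior $L^p$, $W^{1,p}$ or H\"older estimate either holds for all systems, or else fails for \emph{every} nonconstant solution of a generic system, in every open set where that solution is nonconstant. In particular, in each dimension $n\ge1$ there are uniformly parabolic complex equations whose only continuous solutions are the constants. The singular sets of all their other solutions have nearly the largest possible dimension, and every nontrivial solution of the Cauchy problem is unbounded in every open set. For $n\ge3$ there are elliptic equations and heat semigroups of the same kind.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:I}

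In 1958, Nash \cite{Nash} established the continuity of solutions of real uniformly parabolic equations in divergence form, and Aronson \cite{Aronson} later added Gaussian bounds for the fundamental solution. The examples of De Giorgi \cite{DG} and Frehse \cite{Frehse} in dimensions $n\ge3$ show that neither result extends to systems or to complex coefficients. Part of the theory survives. The Gaussian upper bound persists under small perturbations (Auscher \cite{Auscher}, Hofmann and Kim \cite{HK}), and it holds for all time-independent complex coefficients in the plane (Auscher, McIntosh and Tchamitchian \cite{AMT}). Kim \cite{Kim} extended the latter result to systems and left open whether the coefficients may depend on time.

They may not. Mooney \cite{M1,M2} constructed unbounded solutions for $n\ge2$, and Auscher, Egert and Kosmala \cite{AEK} recently did so for $n=1$. Each of these solutions has a single singular point, and Mooney \cite[Section~4]{M2} asked how large the set of discontinuity can be in the plane. In higher dimensions large singular sets have long been known. Sou\v cek \cite{Soucek} constructed an elliptic system having solutions that are discontinuous on a dense set, and he also considered generic solutions. John, Mal\'y and Star\'a \cite{JMS} realized any $F_\sigma$ subset of $\R^3$ as the set of discontinuity of a solution; see \cite{SJ} for parabolic systems with $n\ge3$. For real equations in the plane, Astala, Faraco and Sz\'ekelyhidi \cite{AFS} found a solution whose gradient fails to have the critical integrability in every disc.

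These results produce some irregular solutions. They leave room for the hope that every system still has a good supply of regular ones, for instance that suitable initial data give bounded solutions. The main goal of this article is to show that this is false, and that there is an exact alternative. If an interior estimate is not valid uniformly in a class of systems, then a generic system of the class has no nonconstant local solution with the corresponding regularity. Moreover, one solution that blows up like $r^{-\mu}$ at one point, for one system, forces all nonconstant solutions of a generic system to blow up on a set whose dimension is bounded below in terms of $\mu$. This answers Mooney's question in terms of both topology and dimension. For complex systems we obtain a critical ellipticity ratio. Below it every fundamental solution has a Gaussian upper bound, and above it a generic system has no bounded solutions other than constants. To our knowledge, no uniformly elliptic or parabolic system with this last property was known.

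The difficulty is that one coefficient has to spoil an infinite-dimensional space of solutions. Our key step, Lemma~\ref{lem:test}, says that the best constant in an interior estimate, taken over all systems of the class and all their solutions, is attained up to a fixed factor by a solution asymptotic to any prescribed nonconstant linear function. Every solution is almost linear near most points, so small copies of the extremal coefficients act on all solutions at once. Several ingredients are classical. We use Runge approximation by duality, in the manner of Lax and Malgrange, and the device, common to the counterexamples above, of adjusting the coefficients to a given function. Compactness is combined with absorption, as in \cite{AL}. Category arguments for irregularity appear in \cite{AFS} and, for functions, in \cite{Jaffard}.

We do not compute the critical ratio, and we do not decide which alternative holds at that ratio. Our systems are obtained from Baire's theorem and are not explicit.

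Section~\ref{sec:N} collects notation and known facts. The results are stated in Section~\ref{sec:M} and proved in Section~\ref{sec:P}.

\section{Notation and definitions}\label{sec:N}

\subsection{Geometric notation}
We treat a parabolic case (P) and an elliptic case (E) together.
\begin{enumerate}
\item In case (P), $n\ge1$, points are $X=(x,t)\in\R^{n+1}$, and $d=n+2$. We put $\rho X=(\rho x,\rho^2t)$ and $Q_r(X)=B_r(x)\times(t-r^2,t+r^2)$. A cylinder is the product of a ball and a bounded open interval.
\item In case (E), $n\ge2$, points are $X=x\in\R^n$, and $d=n$. We put $Q_r(X)=B_r(x)$, and a cylinder is a ball.
\item $Q_r=Q_r(0)$. A cylinder is rational if its parameters are.
\item H\"older continuity and Hausdorff dimension refer to the metric whose balls are the sets $Q_r(X)$.
\item $\overline u_Q$ is the mean of $u$ over $Q$, and $M_rg(X)=\big(\abs{Q_r}^{-1}\int_{Q_r(X)}\abs g^2\big)^{1/2}$.
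\end{enumerate}

\subsection{Classes of coefficients}
Functions take values in $\R^N$, and $Du$ is the spatial gradient, an $n\times N$ matrix. A tensor is a linear map on such matrices. We fix a linear space $\V$ of tensors that contains the identity $I$ and is transitive:
\begin{equation}\label{eq:trans}
\text{for all $\xi\ne0$ and $\eta$ there is $B\in\V$ with $B\xi=\eta$.}
\end{equation}
The solution $B$ of least norm depends continuously on $(\xi,\eta)$ and satisfies $\abs B\le C\abs\eta/\abs\xi$. The \emph{standard examples} are the space of all tensors, that of symmetric tensors, and, for even $N$, that of complex-linear tensors. The last one describes complex systems of $N/2$ equations.

For $0<\nu_0<M_0$ let
\[
\cK=\{A\in\V:\ \ip{A\xi,\xi}\ge\nu_0\abs\xi^2\ \text{ and }\ \abs{A\xi}\le M_0\abs\xi\ \text{ for all }\xi\}.
\]
This is a compact convex set whose interior $\cK^\circ$ in $\V$ is not empty. The \emph{class} $\cA$ consists of all measurable functions $A(X)$ with values in $\cK$. It is invariant under translations and dilations, and it is a complete metric space for convergence in $L^1_{\rm loc}$. A property holds for \emph{generic} $A$ if it holds on a countable intersection of dense open subsets of $\cA$; such a set is dense. A \emph{step coefficient} is constant on each cube of a grid and takes finitely many values, all in $\cK^\circ$. Step coefficients are dense in $\cA$.

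\subsection{Weak solutions}
We write
\[
\cL_Au=u_t-\dv(ADu)\ \text{ in case (P)},\qquad \cL_Au=-\dv(ADu)\ \text{ in case (E)}.
\]
The equation $\cL_Au=f$ is understood in the sense of distributions, with $u,Du\in L^2_{\rm loc}$. A \emph{solution} is a function with $\cL_Au=0$. Its singular set is
\[
\Sing u=\{X:\ \limsup_{r\to0}M_ru(X)=\infty\}.
\]
For $F\in L^2$ with bounded support, $w=S_AF$ denotes the solution of $\cL_Aw=\dv F$ in the whole space with $Dw\in L^2$. In case (P) we require that $w\in C(\R;L^2)$ and that $w$ vanish for large negative $t$. In case (E), $w$ is unique up to a constant, which will play no role. We have
\begin{equation}\label{eq:S}
\norm{DS_AF}_{L^2}\le\nu_0^{-1}\norm F_{L^2}.
\end{equation}
Solutions of the Cauchy problem with $L^2$ data are taken in the same energy class. Unless otherwise indicated, $C$ depends only on the class and on the exponents involved.

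\subsection{Some preliminary results and known facts}
\begin{lemma}\label{lem:known}
Let $A\in\cA$ and $\cL_Au=f$ in $Q_2$.
\begin{enumerate}
\item[(a)] $\norm{Du}_{L^2(Q_{3/2})}\le C(\norm u_{L^2(Q_2)}+\norm f_{L^\infty(Q_2)})$.
\item[(b)] $\norm{u-\overline u_{Q_2}}_{L^2(Q_2)}\le C(\norm{Du}_{L^2(Q_2)}+\norm f_{L^\infty(Q_2)})$.
\item[(c)] If $f=0$, then $\norm{Du}_{L^q(Q_{3/2})}\le C\norm u_{L^2(Q_2)}$ for some $q>2$ depending only on the class.
\item[(d)] If $A$ is constant, then $\norm{Du}_{L^\infty(Q_1)}\le C(\norm{Du}_{L^2(Q_2)}+\norm f_{L^\infty(Q_2)})$. If also $f=0$, all derivatives of $Du$ obey such a bound.
\item[(e)] If $A=A(x)$ is real analytic and $f=0$, then $u$ is real analytic in $x$.
\item[(f)] If $f=0$, $\lambda\in[\nu_0,M_0]$ and $\abs{A-\lambda I}\le\epsilon_0$, where $\epsilon_0>0$ depends only on the class, then $\norm u_{C^{1/2}(Q_1)}\le C\norm u_{L^2(Q_2)}$.
\end{enumerate}
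\end{lemma}
\begin{proof}
See \cite{Giaq,GS} for (a) and (c), \cite{Struwe} for (b), \cite{Eidelman} for (d) and (e), and \cite{Giaq,HK} for (f).
\end{proof}

\begin{lemma}\label{lem:cpt}
Let $A^j\to A$ in $\cA$ and $\cL_{A^j}u_j=f_j$ in a cylinder $Q$, with $u_j$ bounded in $L^2(Q)$ and $f_j$ bounded in $L^\infty(Q)$. Along a subsequence, $u_j\to u$ and $Du_j\to Du$ in $L^2_{\rm loc}(Q)$, $f_j\to f$ weakly$^*$, and $\cL_Au=f$.
\end{lemma}
\begin{proof}
The energy estimate and the Aubin--Lions (or Rellich) lemma give all this with weak convergence of $Du_j$. Now apply the energy estimate to the equation $\cL_{A^j}(u_j-u)=\dv((A^j-A)Du)+f_j-f$, noting that $(A^j-A)Du\to0$ in $L^2_{\rm loc}$.
\end{proof}

\begin{theorem}[\cite{AEK,Frehse,M2}]\label{thm:ex}
Let $d\ge3$ and $0<\mu<d/2-1$. There is a single complex equation, with bounded measurable uniformly elliptic coefficients, that has a solution $u$ near the origin with $M_ru(0)\ge c\,r^{-\mu}$ for small $r$, where $c>0$.
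\end{theorem}
Case (P) is in \cite{M2} for $n\ge2$ and in \cite{AEK} for $n=1$. Case (E) is in \cite{Frehse}.

\begin{theorem}[Mass transference, {\cite[Theorem~3]{BV}}]\label{thm:MTP}
Let $0<\tau<1$ and $r_l\to0$. If almost every point of a cylinder $Q$ lies in infinitely many of the sets $Q_{r_l^\tau}(Z_l)$, then the points of $Q$ lying in infinitely many $Q_{r_l}(Z_l)$ form a set of Hausdorff dimension at least $\tau d$.
\end{theorem}

\begin{theorem}[\cite{CDK,HK,Kim}]\label{thm:G}
Suppose that a parabolic system and its time-reversed adjoint satisfy scale-invariant interior H\"older estimates in backward cylinders. Then the fundamental solution satisfies
\begin{equation}\label{eq:G}
\abs{\Gamma(x,t;y,s)}\le C_0(t-s)^{-n/2}\exp\Big(-\frac{k_0\abs{x-y}^2}{t-s}\Big)
\end{equation}
with positive constants $C_0,k_0$. For time-independent coefficients it suffices that the elliptic system and its adjoint satisfy scale-invariant interior H\"older estimates.
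\end{theorem}

\section{Main results}\label{sec:M}

Let $Y$ denote one of the spaces $L^p$ or $W^{1,p}$ with $2\le p\le\infty$, or $C^\mu$ with $0<\mu<1$. Here $W^{1,p}$ is normed by $\norm u_{L^2}+\norm{Du}_{L^p}$.

\begin{definition}
The class $\cA$ \emph{has the $Y$-estimate} if there is a constant $C$ such that
\[
\norm u_{Y(Q_1)}\le C\norm u_{L^2(Q_2)}
\]
for all $A\in\cA$ and all solutions $u$ in $Q_2$.
\end{definition}

Multiplying $A$ by a constant and rescaling time shows that this property depends on $\nu_0$ and $M_0$ only through $M_0/\nu_0$. The $L^\infty$-estimate is the local boundedness property of \cite{HK,Kim}, required uniformly in the class.

\begin{theorem}\label{thm:alt}
For generic $A\in\cA$ the following holds for all spaces $Y$ simultaneously. Either $\cA$ has the $Y$-estimate, or else every $u\in Y(Q)$ with $\cL_Au\in L^\infty(Q)$, in any cylinder $Q$, satisfies $Du=0$ in $Q$.
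\end{theorem}

In the second case, a solution that belongs to $Y(Q)$ is constant in $Q$. The two cases exclude each other, since every system has nonconstant solutions.

\begin{theorem}\label{thm:dim}
Let $\mu>0$. Suppose that some system in $\cA$ has a solution $u_0$ near the origin with $\limsup_{r\to0}r^\mu M_ru_0(0)>0$. Then for generic $A\in\cA$, every solution $u$ that is nonconstant in a cylinder $Q$ satisfies
\[
\dim(Q\cap\Sing u)\ge\frac{d\mu}{1+\mu}.
\]
\end{theorem}

The next theorem concerns the parabolic system in both cases. In case (E) it is therefore a statement about time-independent coefficients and their heat semigroups.

\begin{theorem}\label{thm:cauchy}
Suppose that $\cA$ does not have the $L^\infty$-estimate. For generic $A\in\cA$, the system $u_t=\dv(ADu)$ has the following properties.
\begin{enumerate}
\item A solution that is bounded in a space-time cylinder is constant there.
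\item For every $s\in\R$ and every nonzero $g\in L^2(\R^n)$, the solution of the Cauchy problem with $u(\cdot,s)=g$ is essentially unbounded in every nonempty open subset of $\R^n\times(s,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (2), for no initial time $s$ can a kernel $\Gamma(x,t;y,s)$ of the solution operator be bounded on a nonempty open set of points $(x,t,y)$. Thus \eqref{eq:G} fails everywhere.
\end{remark}

\begin{corollary}\label{cor:large}
Let $\V$ be a standard example with $N\ge2$. Let $n\ge1$ in case (P) and $n\ge3$ in case (E). Fix
\[
p>\frac{2d}{d-2},\qquad q>2,\qquad s<d-2.
\]
If $M_0/\nu_0$ is large enough, then for generic $A\in\cA$ every solution $u$ that is nonconstant in a cylinder $Q$ satisfies
\[
u\notin L^p(Q),\qquad Du\notin L^q(Q),\qquad \dim(Q\cap\Sing u)\ge s,
\]
and the conclusions of Theorem~\ref{thm:cauchy} hold.
\end{corollary}
\begin{proof}
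We may assume $q<d$. Choose $\mu<d/2-1$ with $\mu>d/p$, $\mu>d/q-1$ and $d\mu/(1+\mu)\ge s$. Take the solution $u_0$ and the coefficient $A$ of Theorem~\ref{thm:ex}, and add zero components governed by the Laplacian. If $\V$ consists of the symmetric tensors, replace $A$ by
\[
\frac{\eta\otimes\eta}{\ip{\xi,\eta}}+I-\frac{\xi\otimes\xi}{\abs\xi^2},\qquad \xi=Du_0,\quad\eta=A\xi,
\]
and by $I$ where $\xi=0$. This tensor is bounded and uniformly elliptic, and it gives the same flux. So $u_0$ solves a system of the class once $M_0/\nu_0$ is large.

If $u_0$ were in $L^p$, we would have $M_ru_0(0)\le Cr^{-d/p}$. If $Du_0$ were in $L^q$, Lemma~\ref{lem:known}(b) on dyadic cylinders would give $M_ru_0(0)\le Cr^{1-d/q}$. Hence the $L^p$-, $L^\infty$- and $W^{1,q}$-estimates fail, and Theorems~\ref{thm:alt}, \ref{thm:dim} and~\ref{thm:cauchy} apply.
\end{proof}

\begin{remark}
None of the three bounds can be improved. Every solution has $Du\in L^2_{\rm loc}$ and $u\in L^{2d/(d-2)}_{\rm loc}$. By Lemma~\ref{lem:known}(b), a point at which $\int_{Q_r(X)}\abs{Du}^2=O(r^{d-2+\epsilon})$ for some $\epsilon>0$ is not singular, so the usual covering argument gives $\dim\Sing u\le d-2$. Thus, for parabolic systems in the plane, the set of discontinuity can be the whole space-time domain, and $\Sing u$ can have parabolic dimension arbitrarily close to the upper bound $2$.
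\end{remark}

\begin{theorem}\label{thm:crit}
Let $\V$ be the space of complex-linear tensors and let $d\ge3$. In each of the cases (P) and (E) there is a number $K=K(n,N)\in(1,\infty)$ with the following properties.
\begin{enumerate}
\item If $M_0/\nu_0<K$, then $\cA$ has the $C^\mu$-estimate for some $\mu>0$, and \eqref{eq:G} holds for every $A\in\cA$.
\item If $M_0/\nu_0>K$, then the conclusions of Theorem~\ref{thm:cauchy} hold for generic $A\in\cA$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:alt} also gives information on a single real equation.

\begin{corollary}
In case (E) let $n=2$ and $N=1$, let $\V$ be the space of symmetric matrices, and put $\mu_0=\sqrt{\nu_0/M_0}$. For generic $A$, every nonconstant solution in a domain has H\"older exponent exactly $\mu_0$ in every relatively compact disc. Its gradient belongs to $L^p$ of such a disc if and only if $p<2/(1-\mu_0)$.
\end{corollary}
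\begin{proof}
All solutions have this much regularity, by \cite{PS} and \cite{Astala,LN}. Meyers' solution $\abs x^{\mu_0-1}x_1$ has no more \cite{Meyers}. Apply Theorem~\ref{thm:alt}, and note that by Lemma~\ref{lem:UC} below the solution is nonconstant in every disc.
\end{proof}

\section{Proof of main results}\label{sec:P}

\subsection{Some technical lemmas and proofs}
Fix $k\in\{0,1\}$, $2\le p\le\infty$ and $0\le\gamma\le d/2-d/p$. For $\delta>0$ put
\[
\cN_\delta(g;Q)=\sup_{r\ge\delta}\,r^\gamma\norm{M_r(1_Qg)}_{L^p},\qquad \cN_0=\sup_{\delta>0}\cN_\delta,
\]
where the $L^p$ norm is over the whole space. These norms increase with $Q$ and decrease with $\delta$. Interpolation between $p=2$ and $p=\infty$ gives
\begin{equation}\label{eq:triv}
\cN_\delta(g;Q)\le C\delta^{\gamma+d/p-d/2}\norm g_{L^2(Q)}.
\end{equation}
Using this for $r\ge1$, we see that $\cN_0(1;Q_1)\le C$. A change of variables gives
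\begin{equation}\label{eq:scale}
\cN_{\rho\delta}(D^ku;Q_{\rho a}(Z))=\rho^{\gamma+d/p-k}\,\cN_\delta\big(D^k[u(Z+\rho\,\cdot)];Q_a\big).
\end{equation}
Define
\[
E(\delta)=\sup\big\{\cN_\delta(D^ku;Q_1):\ A\in\cA,\ \norm u_{L^2(Q_2)}+\norm{\cL_Au}_{L^\infty(Q_2)}\le1\big\}.
\]
This function is positive and nonincreasing. It is finite by \eqref{eq:triv} and the energy estimate. We also use the seminorm
\[
\sn u_\delta=\cN_\delta\big(D^k(u-\overline u_{Q_1});Q_{1/2}\big),
\]
which vanishes on constants. By \eqref{eq:scale} with $\rho=1/2$ and Lemma~\ref{lem:known}(b), for every $A\in\cA$,
\begin{equation}\label{eq:basic}
\sn u_\delta\le CE(\delta)\big(\norm{Du}_{L^2(Q_1)}+\norm{\cL_Au}_{L^\infty(Q_1)}\big).
\end{equation}

In the next three lemmas we fix a constant tensor $A_0\in\cK^\circ$ and an $n\times N$ matrix $P\ne0$. We abbreviate $\cL_0=\cL_{A_0}$ and $S_0=S_{A_0}$, and we let $\ell$ be the linear function of $x$ with $D\ell=P$. If $A=A_0$ outside a bounded set, then
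\[
T_A=\ell+S_A((A-A_0)P)
\]
solves $\cL_AT_A=0$ in the whole space. If $A=A_0$ outside $Q_1$, then \eqref{eq:S} and Lemma~\ref{lem:known}(d) give $\abs{DT_A(X)-P}\le C(\abs x-1)^{-d/2}\abs P$ for $\abs x\ge2$. Hence there is $R\ge3$, depending only on the class, such that for all these $A$
\begin{equation}\label{eq:far}
\abs{DT_A-P}\le\abs P/4\quad\text{in }\ \Sigma=\{R-1<\abs x<R,\ \abs t<2\}.
\end{equation}
In case (E) the condition on $t$ is omitted.

\begin{lemma}\label{lem:runge}
Let $\cL_0h=0$ in a neighborhood of $\overline{Q_1}$. Then $Dh$ can be approximated in $L^2(Q_1)$ by the fields $DS_0G$ with $G\in C_c^\infty(\Sigma)$.
\end{lemma}
\begin{proof}
Let $\Phi\in L^2(Q_1)$, extended by zero, be orthogonal to all these fields. Let $v$ be the energy solution of the adjoint system $\cL_0^*v=\dv\Phi$, with $v=0$ for $t>1$ in case (P). Then $\int\ip{G,Dv}=\int\ip{\Phi,DS_0G}=0$ for all $G$, so $Dv=0$ in $\Sigma$.

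Outside $\overline{Q_1}$ the function $v$ is analytic in $x$, and every component of $\R^n\setminus\overline{B_1}$ meets the shell $R-1<\abs x<R$. In case (P) it follows that $Dv=0$ outside $\overline{Q_1}$ for $\abs t<2$. Since $v(\cdot,t)\in L^2$, we get $v=0$ there, and then also for $t\le-2$ by uniqueness. In case (E), $v$ is constant outside $\overline{Q_1}$, and we subtract this constant. So in both cases $v$ is supported in $\overline{Q_1}$.

Let $\zeta$ be a cut-off function equal to $1$ near $\overline{Q_1}$. Testing with $\zeta h$ gives $-\int\ip{\Phi,Dh}=\int v\cdot\cL_0(\zeta h)=0$. The lemma follows by taking orthogonal complements.
\end{proof}

\begin{lemma}\label{lem:test}
Let $H(\delta)$ be the supremum of $\sn{T_A}_\delta$ over all $A\in\cA$ with $A=A_0$ outside $Q_R$. There is a constant $C_*$, depending on $A_0$ and $P$ but not on $\delta$, such that
\[
E(\delta)\le C_*(H(\delta)+1)\qquad\text{for all }\delta>0.
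\]
\end{lemma}
\begin{proof}
Note that $H(\delta)$ is finite by \eqref{eq:S} and \eqref{eq:basic}. All constants below are independent of $\delta$ and of $A$.

\emph{Step 1.} We claim that for $G\in C_c^\infty(\Sigma)$ and $A\in\cA$ with $A=A_0$ outside $Q_1$,
\begin{equation}\label{eq:lens}
\sn{S_AG}_\delta\le C(G,A_0,P)\,H(\delta).
\end{equation}
Put $w=S_AG$. Outside $\overline{Q_1}$ we have $\cL_0w=\dv G$, so $\abs{Dw}\le C(G)$ in $\Sigma$ by \eqref{eq:S} and Lemma~\ref{lem:known}(d). Let $u=T_A+\tau w$. By \eqref{eq:far}, if $\tau=\tau(G,A_0,P)>0$ is small, then $\abs{Du}\ge\abs P/2$ in $\Sigma$.

By \eqref{eq:trans} there is a measurable $\V$-valued function $B$, vanishing outside $\Sigma$, such that $BDu=\tau G$ and $\abs B\le C\tau\abs G/\abs P$. Since $A=A_0\in\cK^\circ$ in $\Sigma$, we have $A'=A+B\in\cA$ after decreasing $\tau$. Moreover, $A'=A_0$ outside $Q_R$, and
\[
\cL_{A'}u=\tau\dv G-\dv(BDu)=0.
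\]
As $u-\ell$ belongs to the energy class, uniqueness gives $u=T_{A'}$. Therefore $\tau\sn w_\delta\le\sn{T_{A'}}_\delta+\sn{T_A}_\delta\le2H(\delta)$, which is \eqref{eq:lens}.

\emph{Step 2.} We claim that for each $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}\label{eq:hom}
\sn U_\delta\le C\epsilon E(\delta)+C_\epsilon H(\delta)
\end{equation}
whenever $A\in\cA$, $\cL_AU=0$ in $Q_2$ and $\norm U_{L^2(Q_2)}\le1$.

By Lemma~\ref{lem:known}(c) there is $a=a(\epsilon)\in(1,3/2)$ with $\norm{DU}_{L^2(Q_a\setminus Q_1)}\le\epsilon$. Put
\[
F=1_{Q_a}(A-A_0)DU,\qquad z=S_0F,\qquad h=U-z.
\]
Then $\cL_0h=0$ in $Q_a$ and $\norm{Dh}_{L^2(Q_a)}\le C$. By Lemma~\ref{lem:known}(d), the gradients of all functions with these two properties form a precompact subset of $L^2(Q_1)$. By Lemma~\ref{lem:runge} there is thus a \emph{finite} subset of $C_c^\infty(\Sigma)$, independent of $A$ and $U$, which contains some $G$ such that $h'=S_0G$ satisfies $\norm{Dh'-Dh}_{L^2(Q_1)}\le\epsilon$.

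Let $A^\flat$ equal $A$ in $Q_1$ and $A_0$ elsewhere. Put $w=S_{A^\flat}G$ and $y=w-h'-z$. Since $\cL_0w=\dv G+\dv((A^\flat-A_0)Dw)$, we find
\begin{align*}
\cL_{A^\flat}y&=\dv\big((A^\flat-A_0)(Dh'+Dz)-F\big)\\
&=\dv\big(1_{Q_1}(A-A_0)(Dh'-Dh)-1_{Q_a\setminus Q_1}(A-A_0)DU\big).
\end{align*}
Hence $\norm{Dy}_{L^2}\le C\epsilon$ by \eqref{eq:S}. In $Q_1$ we have $w-U=y+h'-h$ and $\cL_A(w-U)=0$. So \eqref{eq:basic} gives $\sn{w-U}_\delta\le C\epsilon E(\delta)$. Together with \eqref{eq:lens}, applied to the finitely many $G$, this proves \eqref{eq:hom}.

\emph{Step 3.} Let $\cL_Au=f$ in $Q_2$ with $\norm u_{L^2(Q_2)}+\norm f_{L^\infty(Q_2)}\le1$, and let $0<\rho<1/4$. Choose at most $C\rho^{-d}$ points $X_j\in Q_1$ such that the sets $Q_{\rho/2}(X_j)$ cover $Q_1$ and the sets $Q_{2\rho}(X_j)$ have bounded overlap. For $r\le\rho$, the function $M_r(1_{Q_{\rho/2}(X_j)}D^ku)$ is supported in $Q_{2\rho}(X_j)$. For $r\ge\rho$ we use \eqref{eq:triv}. This yields
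\begin{equation}\label{eq:cover}
\cN_\delta(D^ku;Q_1)\le C\Big(\sum_j\cN_\delta(D^ku;Q_{\rho/2}(X_j))^p\Big)^{1/p}+C(\rho),
\end{equation}
with a maximum in place of the sum if $p=\infty$.

In $Q_{2\rho}(X_j)$ write $u=U_j+e_j$, where $\cL_Ae_j=f$ and $e_j$ has zero initial and lateral values (zero boundary values in case (E)). The function $e_j(X_j+\rho\,\cdot)$ has a right-hand side bounded by $\rho^2$, and its norm in $L^2(Q_2)$ is at most $C\rho^2$. By \eqref{eq:scale} and $\cN_\delta\le\cN_{\rho\delta}$,
\[
\cN_\delta(D^ke_j;Q_{\rho/2}(X_j))\le C\rho^{\gamma+d/p-k+2}E(\delta)\le C\rho^{1+d/p}E(\delta).
\]
To the solutions $U_j(X_j+\rho\,\cdot)$ we apply \eqref{eq:hom}; their means are bounded by $C(\rho)$. Inserting both bounds in \eqref{eq:cover} and taking the supremum over $A$ and $u$, we obtain
\[
E(\delta)\le C\rho E(\delta)+C(\rho)\big(\epsilon E(\delta)+C_\epsilon H(\delta)+1\big).
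\]
Choose first $\rho$ and then $\epsilon$ small. Since $E(\delta)$ is finite, it can be absorbed on the left.
\end{proof}

The next lemma shows that a small copy of an almost extremal coefficient acts on any function whose gradient is close to $P$. The tolerance does not depend on $\delta$.

\begin{lemma}\label{lem:trig}
There are constants $\theta\in(0,1/(2R))$ and $c>0$, depending on $A_0$ and $P$, with the following property. For each $\delta$ with $E(\delta)\ge1/c$ there is $A^\delta\in\cA$, equal to $A_0$ outside $Q_R$, such that if $0<\rho\le\theta$, $A(X)=A^\delta(\rho^{-1}X)$ and
\[
M_1(Du-P)(0)\le\theta,\qquad \norm{\cL_Au}_{L^\infty(Q_1)}\le\theta,
\]
then $v=\rho^{-1}u(\rho\,\cdot)$ satisfies
\begin{equation}\label{eq:trig}
\sn v_\delta\ge cE(\delta),\qquad\norm{Dv}_{L^2(Q_1)}\le1/c.
\end{equation}
\end{lemma}
\begin{proof}
If $E(\delta)\ge2C_*$, Lemma~\ref{lem:test} provides $A^\delta$ such that $T=T_{A^\delta}$ satisfies $\sn T_\delta\ge E(\delta)/(4C_*)$. Below, $C_P$ denotes constants that depend also on $\abs P$.

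The field $(A-A_0)Du$ is supported in $Q_{R\rho}\subset Q_{1/2}$, and its $L^2$ norm is at most $C(\theta+\abs P\rho^{d/2})\le C_P\theta$. Put $z=S_0((A-A_0)Du)$ and $h=u-z$. Then $\cL_0(h-\ell)=\cL_Au$ in $Q_1$ and $\norm{Dh-P}_{L^2(Q_1)}\le C_P\theta$. By Lemma~\ref{lem:known}(d), $\abs{Dh-P}\le C_P\theta$ in $Q_{1/2}$.

Next, $\cL_Az=\dv((A-A_0)Dh)$, so $z=S_A((A-A_0)Dh)$. With $\xi(X)=Dh(\rho X)-P$, rescaling gives
\[
Dv-DT=\xi+DS_{A^\delta}\big((A^\delta-A_0)\xi\big)\quad\text{in }Q_R.
\]
Hence $\norm{Dv-DT}_{L^2(Q_1)}\le C_P\theta$, and in particular $\norm{Dv}_{L^2(Q_1)}\le C_P$. Also $\abs{\cL_{A^\delta}(v-T)}\le\theta$ in $Q_1$. By \eqref{eq:basic} we get $\sn{v-T}_\delta\le C_P\theta E(\delta)$. It remains to choose $\theta$ with $C_P\theta\le1/(8C_*)$, and then $c$ small.
\end{proof}

\begin{lemma}\label{lem:array}
Let $A$ be a step coefficient. Suppose that $\sigma_j\to0$, $\rho_j/\sigma_j\to0$ and $E(\delta_j)\to\infty$. There is a sequence $A^j\to A$ in $\cA$ with the following property, valid along any subsequence.

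Let $Q$ be a cylinder, let $\cL_{A^j}u_j$ be bounded in $L^\infty(Q)$, and let $Du_j\to Du$ in $L^2(Q)$. Given $\epsilon>0$, there is $c>0$ such that for all large $j$ there is a finite set of points $Z$ with $Q_{\rho_j}(Z)\subset Q$ for which
\begin{enumerate}
\item each $v=\rho_j^{-1}u_j(Z+\rho_j\,\cdot)$ satisfies \eqref{eq:trig} with $\delta=\delta_j$;
\item the sets $Q_{C\sigma_j}(Z)$ cover $\{X\in Q:Du(X)\ne0\}$ up to measure $\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a sequence of pairs $(A_i,P_i)$, where $A_i$ is a value of $A$ and $P_i\ne0$, and let $\theta_i,c_i,A_i^\delta$ be given by Lemma~\ref{lem:trig}. We can arrange that, for each value $A_0$ of $A$, the balls $\{\abs{\xi-P_i}<\theta_i/2\}$ with $A_i=A_0$ cover all nonzero matrices. Choose disjoint cylinders $Q_{b_i}(Z_i)$, $i\ge1$, in the unit cube. Let $i_j\to\infty$ so slowly that $i_j(\rho_j/\sigma_j)^d\to0$ and, for all $i\le i_j$,
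\[
\rho_j\le\theta_ib_i\sigma_j,\qquad E(\delta_j)\ge1/c_i.
\]
Tile the space by translates $W$ of the unit cube dilated by $\sigma_j$. Let $Z_{W,i}$ be the point of $W$ corresponding to $Z_i$. Whenever $i\le i_j$ and $A\equiv A_i$ in $W$, put
\[
A^j(X)=A_i^{\delta_j}\big(\rho_j^{-1}(X-Z_{W,i})\big)\quad\text{for }X\in Q_{b_i\sigma_j}(Z_{W,i}).
\]
Elsewhere put $A^j=A$. In each tile the two coefficients differ on a fraction at most $Ci_j(\rho_j/\sigma_j)^d$ of the volume, so $A^j\to A$.

Now let $u_j$ be as in the statement. Choose $m$ such that the sets
\[
\Omega_i=\{X\in Q:\ A(X)=A_i,\ \abs{Du(X)-P_i}<\theta_i/2\},\qquad i\le m,
\]
cover $\{Du\ne0\}$ up to measure $\epsilon/2$. The tiles that meet $Q$ but are not contained in it, or on which $A$ is not constant, have total measure tending to $0$. For $X$ in one of the other tiles $W\subset Q$, put
\[
g_j(X)^2=\frac1{\abs W}\int_W\abs{Du_j(X')-Du(X)}^2\,dX'.
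\]
Then $\norm{g_j}_{L^2}\to0$, by the convergence of $Du_j$ and the continuity of translations in $L^2$. So for large $j$, outside a set of measure $\epsilon/2$, every $X\in\Omega_i$ with $i\le m$ lies in such a tile $W$ and satisfies
\[
M_{b_i\sigma_j}(Du_j-P_i)(Z_{W,i})\le\theta_i/2+Cb_i^{-d/2}g_j(X)\le\theta_i.
\]
Apply Lemma~\ref{lem:trig}, with $\rho=\rho_j/(b_i\sigma_j)$, to the function $(b_i\sigma_j)^{-1}u_j(Z_{W,i}+b_i\sigma_j\,\cdot)$, whose right-hand side is $O(\sigma_j)$. This gives (1) at $Z=Z_{W,i}$, with $c=\min_{i\le m}c_i$. Since $X\in W\subset Q_{C\sigma_j}(Z)$, we also have (2).
\end{proof}

Unique continuation can fail for measurable coefficients, but it holds generically. The following lemma concerns the parabolic system in both cases. It covers elliptic solutions, regarded as stationary ones.

\begin{lemma}\label{lem:UC}
For generic $A\in\cA$, the system $u_t=\dv(ADu)$ has the following properties.
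\begin{enumerate}
\item Let $B$ be a ball, and let $u$ be a solution near $\overline B\times\{t_0\}$ such that $u(\cdot,t_0)$ is nonconstant in $B$. Then $Du\ne0$ a.e.\ in $B\times J$ for some open interval $J\ni t_0$.
\item If $u$ solves the Cauchy problem with $u(\cdot,s)=g\in L^2$ and $g\ne0$, then $Du\ne0$ a.e.\ in $\R^n\times(s,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of coefficients in $\cA$ that are real analytic in $x$ and piecewise constant in $t$. It is dense, because $\cK$ is convex and we can convolve step coefficients with a Gaussian in $x$.

Fix a rational cylinder $B\times J$ and an integer $m$. Fix also $\psi$ in a countable, $L^2$-dense family of test functions in $B$ with mean zero. Consider the set of those $A$ that admit a solution $u$ in $B\times J$ with
\[
\norm u_{L^2}\le m,\qquad \int_Bu(x,t)\cdot\psi(x)\,dx\ge1\ \text{ for a.e. }t\in J,\qquad \abs{\{Du=0\}}\ge1/m.
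\]
It is closed by Lemma~\ref{lem:cpt}, and it misses $\mathcal D$ by Lemma~\ref{lem:known}(e). So it is nowhere dense. Solutions are continuous in $t$ with values in $L^2_{\rm loc}$. Hence (1) holds for every $A$ outside these countably many sets.

Next fix rational numbers $s<s'$, an integer $m$, and $\psi$ in a countable dense subset of $L^2(\R^n)$. Consider the set of those $A$ for which some $g$ with $\norm g_{L^2}\le m$ and $\int g\cdot\psi\ge1$ gives a solution of the Cauchy problem with $u(\cdot,s)=g$ and $u(\cdot,s')=0$. It is closed, as one sees by passing to weak limits in the weak formulation. It misses $\mathcal D$, because there the solution operator is a finite product of operators from analytic semigroups, and these are injective.

Let $A$ lie outside all these sets. By continuity in time and forward uniqueness, a solution with a nonzero datum at any initial time has $u(\cdot,t)\ne0$ at all later times. Being in $L^2$, the function $u(\cdot,t)$ is nonconstant in all large balls. So (2) follows from (1).
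\end{proof}

\subsection{Proof of Theorem~\ref{thm:alt}}
In each of the three scales of spaces, choose countably many spaces for which the estimate fails, in such a way that any space for which it fails is locally contained in one of them. It is then enough to treat a single space $Y$ for which $\cA$ does not have the $Y$-estimate.

Take $(k,p,\gamma)$ equal to $(0,p,0)$ for $L^p$, to $(1,p,0)$ for $W^{1,p}$, and to $(1,\infty,1-\mu)$ for $C^\mu$. We need two facts.
\begin{enumerate}
\item If $E$ is bounded, then $\cA$ has the $Y$-estimate.
\item If $u\in Y(Q)$ and $\cL_Au\in L^\infty(Q)$, then $\cN_0(D^ku;Q')<\infty$ for $Q'\Subset Q$.
\end{enumerate}
For $\gamma=0$ both are clear, because $\cN_0(g;Q)=\norm g_{L^p(Q)}$. For $C^\mu$, the first follows from Lemma~\ref{lem:known}(b), Campanato's characterization of H\"older spaces and a covering argument. The second follows from the rescaled energy estimate. By (1), $E(\delta)\to\infty$ as $\delta\to0$.

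Fix a rational cylinder $Q$, an integer $m$, and a field $\Phi$ from a countable family in $C_c^\infty(Q)$ that is dense in $L^2(Q)$. Let $\mathcal F$ be the set of those $A\in\cA$ for which there is $u$ with
\begin{equation}\label{eq:F}
\norm u_{L^2(Q)}+\norm{\cL_Au}_{L^\infty(Q)}+\cN_0(D^ku;Q)\le m,\qquad\int_Q\ip{Du,\Phi}\ge1.
\end{equation}
By (2), the conclusion of the theorem holds for every $A$ outside the countably many sets $\mathcal F$. Each $\mathcal F$ is closed, by Lemma~\ref{lem:cpt} and the lower semicontinuity of the norms in \eqref{eq:F}. We show that its interior is empty.

Otherwise the interior contains a step coefficient $A$. Let $\sigma_j=j^{-1}$ and $\rho_j=j^{-2}$, and choose $\delta_j$ with $E(\delta_j)\ge\rho_j^{-d-2}$. The coefficients $A^j$ of Lemma~\ref{lem:array} lie in $\mathcal F$ for large $j$. Let $u_j$ satisfy \eqref{eq:F} for $A^j$. Along a subsequence, $Du_j\to Du$ in $L^2(Q')$, where $Q'\Subset Q$ is a cylinder containing the support of $\Phi$. Since $\int\ip{Du,\Phi}\ge1$, the set $\{Du\ne0\}\cap Q'$ has positive measure. Lemma~\ref{lem:array} therefore gives $c>0$ and points $Z_j$ such that
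\[
\sn{u_j(Z_j+\rho_j\,\cdot)}_{\delta_j}\ge c\rho_jE(\delta_j)\ge c\rho_j^{-d-1}.
\]
On the other hand, the mean of $u_j$ over $Q_{\rho_j}(Z_j)$ is at most $Cm\rho_j^{-d/2}$ in absolute value. By \eqref{eq:scale}, \eqref{eq:F} and $\gamma+d/p\le d/2$, the left-hand side is thus at most $Cm\rho_j^{-d/2}$. This is impossible for large $j$. \qed

\subsection{Proof of Theorem~\ref{thm:dim}}
Since $u_0\in L^2$, we have $\mu\le d/2$. It suffices to prove the lower bound $\tau d$ for a fixed $\tau\in(0,\mu/(1+\mu))$. Choose $\gamma\in(0,\mu)$ and $\beta\in(0,1)$ such that
\begin{equation}\label{eq:tau}
\tau(1+\beta\gamma)<\beta^2\gamma,
\end{equation}
and take $k=0$, $p=\infty$. By hypothesis, $\limsup_{\delta\to0}\delta^{\mu-\gamma}E(\delta)>0$. Hence there is a sequence $\delta_j\to0$ with
\begin{equation}\label{eq:jump}
E(\delta_j^\beta)/E(\delta_j)\to0.
\end{equation}
Indeed, otherwise $E(\delta)\le CE(\delta^\beta)$ for small $\delta$, and iteration would bound $E(\delta)$ by a power of $\log(1/\delta)$. Put $\rho_j=\delta_j^{\beta\gamma}$ and $\sigma_j=\rho_j^\beta$. By \eqref{eq:tau},
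\begin{equation}\label{eq:radii}
\sigma_j=o\big((\rho_j\delta_j)^\tau\big).
\end{equation}

Fix rational cylinders $Q'\Subset Q$ and an integer $m$. Call a solution $u$ in $Q$ \emph{covered} if there are finitely many $Q_{r_l}(Z_l)\Subset Q$ with $r_l<1/m$ and $M_{r_l}u(Z_l)>m$ such that
\[
\Big|\{X\in Q':\abs{Du(X)}\ge1/m\}\setminus\bigcup_lQ_{r_l^\tau}(Z_l)\Big|<1/m.
\]
Let $\mathcal O$ be the set of those $A$ for which every solution with $\norm u_{L^2(Q)}\le m$ is covered. If $u$ is covered and $(u_j,Du_j)\to(u,Du)$ in $L^2_{\rm loc}$, then the same cylinders serve for $u_j$ when $j$ is large. By Lemma~\ref{lem:cpt}, the complement of $\mathcal O$ is therefore closed.

To see that $\mathcal O$ is dense, let $A$ be a step coefficient and let $A^j$ be given by Lemma~\ref{lem:array}. Suppose that for infinitely many $j$ there is a solution $u_j$ for $A^j$, with $\norm{u_j}_{L^2(Q)}\le m$, that is not covered. Passing to a subsequence, we have $Du_j\to Du$ in $L^2(Q')$. Apply Lemma~\ref{lem:array} in $Q'$ with $\epsilon=1/(2m)$, and let $Z$ and $v$ be as in part (1) of that lemma.

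By \eqref{eq:basic}, \eqref{eq:trig} and \eqref{eq:jump},
\[
\sn v_{\delta_j}\ge cE(\delta_j),\qquad \sn v_{\delta_j^\beta}=o(E(\delta_j)).
\]
So for large $j$ there are $r\in[\delta_j,\delta_j^\beta]$ and $X$ with $Q_r(X)\subset Q_1$ such that
\[
M_r(v-\overline v_{Q_1})(X)\ge\tfrac c2\,r^{-\gamma}E(\delta_j)\ge\tfrac c2\,\rho_j^{-1}E(\delta_j).
\]
It follows that the quadratic mean of $u_j$ is at least $cE(\delta_j)/4$ on one of the two cylinders $Q_{\rho_jr}(Z+\rho_jX)$ and $Q_{\rho_j}(Z)$. This exceeds $m$ for large $j$. Both cylinders lie in $Q_{\rho_j}(Z)$ and have radius between $\rho_j\delta_j$ and $\rho_j$. By \eqref{eq:radii}, raising the radius to the power $\tau$ gives a cylinder containing $Q_{C\sigma_j}(Z)$. Finally, the measure of the subset of $Q'$ where $\abs{Du_j}\ge1/m$ and $Du=0$ tends to $0$. So part (2) of Lemma~\ref{lem:array} shows that $u_j$ is covered for large $j$, a contradiction. Thus $A^j\in\mathcal O$ for large $j$, and $\mathcal O$ is dense.

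Now let $A$ belong to all the sets $\mathcal O$ and satisfy Lemma~\ref{lem:UC}. Let $u$ be a solution that is nonconstant in a given cylinder. Inside that cylinder there are rational $Q'\Subset Q$ such that $u\in L^2(Q)$ and $Du\ne0$ a.e.\ in $Q'$. Then $u$ is covered for all large $m$. List all the resulting cylinders in one sequence $Q_{r_l}(Z_l)$. We have $r_l\to0$ and $M_{r_l}u(Z_l)\to\infty$.

The part of $Q'$ missed by the enlarged cylinders of stage $m$ has measure tending to $0$. So almost every point of $Q'$ lies in infinitely many $Q_{r_l^\tau}(Z_l)$. By Theorem~\ref{thm:MTP}, the points of $Q'$ in infinitely many $Q_{r_l}(Z_l)$ form a set of dimension at least $\tau d$. Every such point $X$ belongs to $\Sing u$, because $X\in Q_{r_l}(Z_l)$ implies $Q_{r_l}(Z_l)\subset Q_{2r_l}(X)$. \qed

\subsection{Proof of Theorem~\ref{thm:cauchy}}
In case (P), part (1) is Theorem~\ref{thm:alt} with $Y=L^\infty$. In case (E), let $u$ be a bounded solution of the parabolic system in $B\times J$. For $\phi\in C_c^\infty(J)$ put $w(x)=\int u(x,t)\phi(t)\,dt$. Since $A$ does not depend on $t$,
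\[
-\dv(ADw)=\int u(\cdot,t)\phi'(t)\,dt\quad\text{in }B.
\]
Both $w$ and the right-hand side are bounded, so Theorem~\ref{thm:alt} gives $Dw=0$. As $\phi$ is arbitrary, $Du=0$, and then $u_t=0$ by the equation. In both cases, part (2) follows from (1) and Lemma~\ref{lem:UC}(2). \qed

\subsection{Proof of Theorem~\ref{thm:crit}}
Let $K$ be the supremum of the ratios $M_0/\nu_0$ for which the class has the $C^\mu$-estimate for some $\mu>0$. Lemma~\ref{lem:known}(f) gives $K>1$, and Theorem~\ref{thm:ex} gives $K<\infty$.

Let $M_0/\nu_0<K$. The class is invariant under transposition and under $t\mapsto-t$. In case (P) the H\"older estimate also holds in backward cylinders. Indeed, a solution in $B_2\times(-4,0)$ can be continued in $B_{3/2}$ beyond $t=0$ by solving the Cauchy problem with datum $1_{B_{3/2}}u(\cdot,0)$, whose norm is controlled by the energy estimate. So Theorem~\ref{thm:G} gives (1) in both cases.

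By Theorem~\ref{thm:cauchy}, part (2) follows from this claim: if the class with constants $\nu_0,M_0$ has the $L^\infty$-estimate and $\nu_0<\nu'<M'<M_0$, then the class with constants $\nu',M'$ has some $C^\mu$-estimate. We prove it by complex interpolation.

Let $A$ belong to the smaller class, and let $u$ be a solution with $\norm u_{L^2(Q_2)}\le1$. Put $A_z=\nu'I+z(A-\nu'I)$. There is a bounded domain $\Delta\subset\mathbb C$, containing $[0,1]$ and independent of $A$, such that $A_z\in\cA$ for $z\in\Delta$. Let $u_z$ solve $\cL_{A_z}u_z=0$ in $Q_{3/2}$ with the same initial and boundary values as $u$. The map $z\mapsto u_z\in L^2(Q_{3/2})$ is holomorphic and uniformly bounded, and $u_1=u$.

For $X\in Q_{5/4}$ and $0<r<1/10$ put
\[
\varphi(z)=M_r\big(u_z-\overline{(u_z)}_{Q_r(X)}\big)(X).
\]
Then $\log\varphi$ is subharmonic. The $L^\infty$-estimate gives $\varphi\le C$ in $\Delta$. Lemma~\ref{lem:known}(f) gives $\varphi\le Cr^{1/2}$ in a small fixed closed disc about $0$. By the two-constants theorem, $\varphi(1)\le Cr^{\omega/2}$, where $\omega>0$ is the harmonic measure of that disc at the point $1$. Campanato's characterization now gives the $C^{\omega/2}$-estimate. \qed

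\begin{thebibliography}{99}

\bibitem{Aronson} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.

\bibitem{Astala} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem{AFS} K. Astala, D. Faraco, and L. Sz\'ekelyhidi, Jr., \emph{Convex integration and the $L^p$ theory of elliptic equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 1--50.

\bibitem{Auscher} P. Auscher, \emph{Regularity theorems and heat kernel for elliptic operators}, J. London Math. Soc. (2) \textbf{54} (1996), 284--296.

\bibitem{AEK} P. Auscher, M. Egert, and B. W. Kosmala, \emph{Singular solutions to parabolic equations in one space dimension}, arXiv:2609.17351.

\bibitem{AMT} P. Auscher, A. McIntosh, and Ph. Tchamitchian, \emph{Heat kernels of second order complex elliptic operators and applications}, J. Funct. Anal. \textbf{152} (1998), 22--73.

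\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{CDK} S. Cho, H. Dong, and S. Kim, \emph{On the Green's matrices of strongly parabolic systems of second order}, Indiana Univ. Math. J. \textbf{57} (2008), 1633--1677.

\bibitem{DG} E. De Giorgi, \emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico}, Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 135--137.

\bibitem{Eidelman} S. D. Eidel'man, \emph{Parabolic systems}, North-Holland, Amsterdam, 1969.

\bibitem{Frehse} J. Frehse, \emph{An irregular complex valued solution to a scalar uniformly elliptic equation}, Calc. Var. Partial Differential Equations \textbf{33} (2008), 263--266.

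\bibitem{Giaq} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Princeton University Press, 1983.

\bibitem{GS} M. Giaquinta and M. Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. \textbf{179} (1982), 437--451.

\bibitem{HK} S. Hofmann and S. Kim, \emph{Gaussian estimates for fundamental solutions to certain parabolic systems}, Publ. Mat. \textbf{48} (2004), 481--496.

\bibitem{Jaffard} S. Jaffard, \emph{On the Frisch--Parisi conjecture}, J. Math. Pures Appl. \textbf{79} (2000), 525--552.

\bibitem{JMS} O. John, J. Mal\'y, and J. Star\'a, \emph{Nowhere continuous solutions to elliptic systems}, Comment. Math. Univ. Carolin. \textbf{30} (1989), 33--43.

\bibitem{Kim} S. Kim, \emph{Gaussian estimates for fundamental solutions of second order parabolic systems with time-independent coefficients}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6031--6043.

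\bibitem{LN} F. Leonetti and V. Nesi, \emph{Quasiconformal solutions to certain first order systems and the proof of a conjecture of G. W. Milton}, J. Math. Pures Appl. \textbf{76} (1997), 109--124.

\bibitem{Meyers} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 189--206.

\bibitem{M1} C. Mooney, \emph{Finite time blowup for parabolic systems in two dimensions}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 1039--1055.

\bibitem{M2} C. Mooney, \emph{Singularities of complex-valued solutions to linear parabolic equations}, Int. Math. Res. Not. IMRN (2021); arXiv:1805.02419.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{PS} L. C. Piccinini and S. Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{26} (1972), 391--402.

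\bibitem{Soucek} J. Sou\v cek, \emph{Singular solutions to linear elliptic systems}, Comment. Math. Univ. Carolin. \textbf{25} (1984), 273--281.

\bibitem{SJ} J. Star\'a and O. John, \emph{On some regularity and nonregularity results for solutions to parabolic systems}, Matematiche (Catania) \textbf{55} (2000), suppl. 2, 145--163.

\bibitem{Struwe} M. Struwe, \emph{On the H\"older continuity of bounded weak solutions of quasilinear parabolic systems}, Manuscripta Math. \textbf{35} (1981), 125--145.

\end{thebibliography}

\end{document}
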